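\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\nx}{next}

\begin{document}

\title{Near coherence of ultrafilters in countable support iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that after a countable support iteration of proper forcings of length $\omega_2$, under the usual size restrictions, the number of near-coherence classes of ultrafilters is $1$, $2$ or $2^{\mathfrak{c}}$, and we determine which case occurs. This answers two questions of Banakh and Blass for all such models. We also prove that $\mathfrak{u}<\mathfrak{d}$ excludes rapid ultrafilters in them. It follows that the iterations proposed in the literature for obtaining three or more, but finitely many, classes cannot have this effect.
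\end{abstract}

\section{Introduction}

Two ultrafilters on $\omega$ are \emph{nearly coherent} if some finite-to-one function maps them to the same ultrafilter.\footnote{The remaining notions are defined in Section \ref{prelim}.} This equivalence relation appears in the study of models of arithmetic, of ideals of compact operators and of continua (see \cite{NCF1} and \cite{NCF2}). For instance, by work of Mioduszewski, its classes correspond to the composants of the \v{C}ech--Stone remainder of the half-line. Under \textsf{CH} there are many classes, while Blass and Shelah \cite{BlassShelah} proved the consistency of the principle \textsf{NCF}, which says that there is only one. The main restriction on their number is the following:

\begin{theorem}[Banakh, Blass \cite{BanakhBlass}]\label{BB}
The number of near-coherence classes is either finite or $2^{\mathfrak{c}}$. If $\mathfrak{u}\geq\mathfrak{d}$, then it is $2^{\mathfrak{c}}$.
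\end{theorem}

This led to two questions (Questions 30 and 31 of \cite{BanakhBlass}):

\begin{problem}[Banakh, Blass]\label{Q30}
Does $\mathfrak{u}<\mathfrak{d}$ imply that there are only finitely many near-coherence classes?
\end{problem}

\begin{problem}[Banakh, Blass]\label{Q31}
Which finite numbers can be the number of near-coherence classes?
\end{problem}

Mildenberger \cite{MilInfinite} showed that the first implication fails in certain models obtained by finite support iteration. Regarding the second question, Blass and Mildenberger \cite{BlassMil} proved that there are at most two classes if $\mathfrak{u}<\mathfrak{s}$. Br\"{a}uninger and Mildenberger \cite{BrMil} built a model with a simple $P_{\omega_1}$-point and a simple $P_{\omega_2}$-point, in which there are exactly two. For larger numbers, countable support iterations of variants of Matet forcing were proposed in \cite{MilThree} (three classes) and in the preprint \cite{MilLocal} (any finite number).

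To our knowledge, every published construction aimed at finitely many classes is a \emph{countable support model}. By this we mean an extension by a countable support iteration of proper forcings of length $\omega_2$ that has the $\omega_2$-chain condition and forces \textsf{CH} at the intermediate stages. We will answer both questions for all models of this kind. The iterands need not be definable or satisfy any preservation property.

\begin{theorem}\label{main}
The following holds in every countable support model of $\mathfrak{u}<\mathfrak{d}$:
\begin{enumerate}
\item If there is a $P_{\omega_2}$-point, there are exactly two near-coherence classes.
\item If there is no $P_{\omega_2}$-point, there is exactly one near-coherence class.
\end{enumerate}
\end{theorem}

Thus, for countable support models, Problem \ref{Q30} has a positive answer, and the answer to Problem \ref{Q31} is ``one and two''. We do not decide Problem \ref{Q31} for arbitrary models of \textsf{ZFC}.

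Theorem \ref{main} contradicts the analysis of the models with three or more classes in \cite{MilThree} and \cite{MilLocal}. In Section \ref{rapid} we locate an obstruction to those constructions, which appears at stage $\omega$ of the iteration. Our results do not concern the Ramsey theorems of those papers or their analysis of a single iterand.

We obtain Theorem \ref{main} by determining the ultrapowers of $\omega$ that have small cofinality:

\begin{theorem}\label{cofinality}
In a countable support model of $\mathfrak{d}=\omega_2$, the following are equivalent for every ultrafilter $\U$:
\begin{enumerate}
\item The ultrapower $\omega^\omega/\U$ has cofinality $\omega_1$.
\item $\mathfrak{b}=\omega_1$ and some finite-to-one image of $\U$ is a $P_{\omega_2}$-point.
\end{enumerate}
\end{theorem}

The implication from 2 to 1 is a known theorem of \textsf{ZFC}. The converse is not provable in \textsf{ZFC}. Canjar \cite{Canjar} found ultrapowers of cofinality $\omega_1$ in the Cohen model, where $\mathfrak{d}=\omega_2$ and there are no $P_{\omega_2}$-points.

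The new ingredient is a property of limit stages of countable cofinality. It is folklore that a full support \emph{product} of countably many Cohen reals $x_j$ adds a dominating real. The reason is that a condition can make $x_0$ large on a first interval, $x_1$ large on the next one, and so on. In an \emph{iteration} this argument breaks down, since the point from which $x_{j+1}$ can be made large may depend on $x_j$. Each passage from $x_j$ to $x_{j+1}$ then leaves an interval on which we have no control. We will show that there is great freedom in placing these intervals. An ultrafilter whose ultrapower has small cofinality must concentrate on them, and this imposes strong restrictions on the ultrafilter.

\section{Preliminaries and notation}\label{prelim}

All ultrafilters are non-principal ultrafilters on $\omega$. For the cardinal invariants $\mathfrak{b},\mathfrak{d},\mathfrak{s}$ and $\mathfrak{u}$ we refer to \cite{BlassHandbook}. By $[k,l]$ we denote the set $\{n\in\omega\mid k\leq n\leq l\}$. If $A\subseteq\omega$ is infinite, $e_A$ is its increasing enumeration and $\nx_A(n)=\min(A\setminus n)$. Given $f,g\in\omega^\omega$, we put
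\[
D(f,g)=\{n\in\omega\mid f(n)\leq g(n)\}.
\]
We write $f\leq^*g$ if this set is cofinite, and $f\leq_\U g$ if it belongs to $\U$. The cofinality of the linear order $\omega^\omega/\U$ is denoted by $\cf(\U)$. Clearly $\mathfrak{b}\leq\cf(\U)\leq\mathfrak{d}$.

If $\varphi:\omega\longrightarrow\omega$ is finite-to-one, the ultrafilter $\varphi(\U)=\{C\mid\varphi^{-1}[C]\in\U\}$ is called a \emph{finite-to-one image} of $\U$. Near coherence is an equivalence relation, and every ultrafilter is nearly coherent with its finite-to-one images (see \cite{NCF1}).

We say that $\U$ is a \emph{$P_\kappa$-point} if every subfamily of $\U$ of size less than $\kappa$ has a pseudointersection in $\U$. It is \emph{simple} if in addition it is generated by a $\subseteq^*$-decreasing sequence of length $\kappa$. A \emph{$P$-point} is a $P_{\omega_1}$-point. Finite-to-one images of $P_\kappa$-points are $P_\kappa$-points. A $P_{\omega_2}$-point has no base of size $\omega_1$, and its existence implies $\mathfrak{s}\geq\omega_2$.

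The next three lemmas are known (see \cite{NCF1} and \cite{BlassMil}). We include their short proofs.

\begin{lemma}\label{collapse}
Let $\U$ be an ultrafilter.
\begin{enumerate}
\item If $\varphi$ is finite-to-one, then $\cf(\varphi(\U))=\cf(\U)$.
\item For every $h\in\omega^\omega$ there is a finite-to-one $\varphi$ such that the set
\[
Z(\varphi,h)=\{k\in\omega\mid\varphi\text{ is constant on }[k,h(k)]\}
\]
belongs to $\U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h\longmapsto h\circ\varphi$ embeds $\omega^\omega/\varphi(\U)$ into $\omega^\omega/\U$. Its range is cofinal, since $h\leq h'\circ\varphi$ for $h'(m)=\sup\{h(n)\mid\varphi(n)\leq m\}$. This proves 1.

For 2, partition $\omega$ into consecutive finite intervals $I_m$ such that $[k,h(k)]\subseteq I_m\cup I_{m+1}$ whenever $k\in I_m$. If the union of the even intervals is in $\U$, let $\varphi$ take the value $\lfloor m/2\rfloor$ on $I_m$. Otherwise let it take the value $\lfloor(m+1)/2\rfloor$.
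\end{proof}

\begin{lemma}\label{separation}
Let $\U$ and $\W$ be ultrafilters that are not nearly coherent.
\begin{enumerate}
\item If $\mathcal{B}$ is a base of $\W$, then $\{\nx_A\mid A\in\mathcal{B}\}$ is cofinal in $\omega^\omega/\U$.
\item If $\W$ is a $P_{\omega_2}$-point, then $\cf(\U)>\omega_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $h\in\omega^\omega$, choose a finite-to-one $\varphi$ with $Z(\varphi,h)\in\U$. There is $C\in\varphi(\U)\setminus\varphi(\W)$, and we can find $A\in\mathcal{B}$ disjoint from $\varphi^{-1}[C]$. If $k\in Z(\varphi,h)\cap\varphi^{-1}[C]$, then $[k,h(k)]$ misses $A$, so $h(k)<\nx_A(k)$. This proves 1.

If $\cf(\U)=\omega_1$, then $\omega_1$ many of the functions $\nx_A$ with $A\in\W$ are already cofinal. An infinite pseudointersection $X$ of these sets would satisfy $\nx_A\leq^*\nx_X$ for all of them. This is impossible, as $\omega^\omega/\U$ has no largest element.
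\end{proof}

\begin{lemma}\label{nyikos}
If $\mathfrak{b}=\omega_1$ and $\U$ is a $P_{\omega_2}$-point, then $\cf(\U)=\omega_1$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a $\leq^*$-unbounded family of $\omega_1$ increasing functions. If it is not cofinal in $\omega^\omega/\U$, there is $h$ such that $D(g,h)\in\U$ for all $g\in\mathcal{B}$. Let $X\in\U$ be a pseudointersection of these sets. Then $g\leq g\circ\nx_X\leq^*h\circ\nx_X$ for every $g\in\mathcal{B}$, which is a contradiction.
\end{proof}

We now fix our conventions on forcing. Stronger conditions are smaller. If $\langle\PP_\alpha,\dot{\mathbb{Q}}_\alpha\mid\alpha<\gamma\rangle$ is an iteration and $G\subseteq\PP_\gamma$ is generic, $G_\alpha$ is the induced filter on $\PP_\alpha$. As usual we take the iterands to be separative, so that a condition $t$ forces $r\in\dot{G}$ if and only if $t\leq r$. If $r\in\PP_\gamma$, $s\in\PP_\alpha$ and $s\leq r\res\alpha$, then $s\wedge r$ denotes the condition that agrees with $s$ below $\alpha$ and with $r$ from $\alpha$ on. It is the greatest lower bound of $s$ and $r$.

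We will use the lemma that underlies Shelah's theorem on the preservation of properness (see \cite{Shelah}, or Lemma 2.8 of \cite{Abraham}):

\begin{lemma}[Shelah]\label{extension}
Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing a countable support iteration of proper forcings, and let $\alpha<\alpha'$ be stages that belong to $N$. Let $q\in\PP_\alpha$ be $(N,\PP_\alpha)$-generic, and let $\dot{r}$ be a $\PP_\alpha$-name such that $q$ forces $\dot{r}\in\PP_{\alpha'}\cap N$ and $\dot{r}\res\alpha\in\dot{G}_\alpha$. There is an $(N,\PP_{\alpha'})$-generic $q'$ such that $q'\res\alpha=q$ and $q'\Vdash\dot{r}\in\dot{G}_{\alpha'}$.
\end{lemma}

\begin{definition}
We say that $V[G]$ is a \emph{countable support model} if $G\subseteq\PP_{\omega_2}$ is generic for a countable support iteration $\langle\PP_\alpha,\dot{\mathbb{Q}}_\alpha\mid\alpha<\omega_2\rangle$ of proper forcings such that $\PP_{\omega_2}$ has the $\omega_2$-chain condition and $\PP_\alpha$ forces \textsf{CH} for every $\alpha<\omega_2$.
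\end{definition}

The last two requirements hold whenever $V$ satisfies \textsf{CH} and every iterand is forced to have size at most $\omega_1$ (Theorems 2.10 and 2.12 of \cite{Abraham}). In a countable support model $\omega_1$ and $\omega_2$ are preserved. By the chain condition, every $\omega_1$-sequence of reals belongs to $V[G_\alpha]$ for some $\alpha<\omega_2$. In particular, $\mathfrak{c}\leq\omega_2$.

\section{Limit stages of countable cofinality}

The following notion describes the sets into which the uncontrolled intervals can be placed.

\begin{definition}
\begin{enumerate}
\item Let $h\in\omega^\omega$. A set $X\subseteq\omega$ is \emph{$h$-thick} if $[k,h(k)]\subseteq X$ for infinitely many $k$.
\item A \emph{matrix} is a family $\mathcal{X}=\langle X_{\xi,i}\mid\xi<\omega_1,\ i<\omega\rangle$ of subsets of $\omega$ such that $X_{\xi,i+1}\subseteq X_{\xi,i}$ for all $\xi$ and $i$.
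\item $\mathcal{X}$ is \emph{thick} if for every $h\in\omega^\omega$ there is $\xi_0<\omega_1$ such that $X_{\xi,i}$ is $h$-thick for all $\xi\geq\xi_0$ and all $i$.
\item A set $D\subseteq\omega$ \emph{diagonalizes a row of} $\mathcal{X}$ if there is $\xi$ such that $D\subseteq^*X_{\xi,i}$ for all $i$.
\end{enumerate}
\end{definition}

Being $h$-thick is not affected by finite changes. A thick matrix is also thick in every inner model that contains it and has the same $\omega_1$. The main technical result of the paper is the following:

\begin{theorem}\label{limit}
Let $\gamma$ be a limit ordinal of countable cofinality, $\langle\PP_\alpha,\dot{\mathbb{Q}}_\alpha\mid\alpha<\gamma\rangle$ a countable support iteration of proper forcings, $G\subseteq\PP_\gamma$ a generic filter and $\beta<\gamma$. Assume that:
\begin{enumerate}
\item For no $\alpha<\gamma$ is $\omega^\omega\cap V[G_\alpha]$ a dominating family in $V[G]$.
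\item $\mathcal{X}\in V[G_\beta]$ is a matrix that is thick in $V[G_\alpha]$ whenever $\beta\leq\alpha<\gamma$.
\end{enumerate}
There is $f\in\omega^\omega\cap V[G]$ such that $D(f,g)$ diagonalizes a row of $\mathcal{X}$ for every $g\in\omega^\omega\cap V[G_\beta]$.
\end{theorem}

\begin{proof}
Fix a $\PP_\beta$-name $\dot{\mathcal{X}}$ for the matrix and a condition $p^*\in G$ that forces the two assumptions. We now work in $V$. Let $\beta=\alpha_0<\alpha_1<\dots$ be cofinal in $\gamma$. For each $j$, choose a $\PP_\gamma$-name $\dot{x}_j$ that $p^*$ forces to be a non-decreasing function not dominated by any element of $V[\dot{G}_{\alpha_j}]$. Let $\dot{f}$ be a name for the function
\[
f(n)=\max\{x_j(n)\mid j\leq n\}.
\]
Making $g$ larger only enlarges $D(f,g)$, so it suffices to consider non-decreasing $g$. Fix a $\PP_\beta$-name $\dot{g}$ for such a function and a condition $p\leq p^*$. We will find $q\leq p$ forcing that $D(\dot{f},\dot{g})$ diagonalizes a row. The theorem then follows by genericity.

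Call a pair $(r,a)$ \emph{$j$-free} if $r\in\PP_\gamma$, $r\leq p^*$, $j\leq a<\omega$, and there are no $m\in\omega$ and $s\in\PP_{\alpha_j}$ with $s\leq r\res\alpha_j$ such that $s\wedge r\Vdash\dot{x}_j(a)\leq m$.

\begin{claim}\label{free1}
For all $r\leq p^*$ and $j,l\in\omega$ there is a $j$-free pair $(r',a)$ with $r'\leq r$ and $a>l$.
\end{claim}

Assume otherwise, and let $a>\max\{j,l\}$. No pair $(s\wedge r,a)$ with $s\in\PP_{\alpha_j}$ and $s\leq r\res\alpha_j$ is $j$-free. Hence the set of those $s$ for which $s\wedge r$ forces some integer bound on $\dot{x}_j(a)$ is dense below $r\res\alpha_j$. Let $K\subseteq\PP_\gamma$ be a generic filter containing $r$. In $V[K_{\alpha_j}]$, define $b(a)$ as the least $m$ such that $s\wedge r\Vdash\dot{x}_j(a)\leq m$ for some $s\in K_{\alpha_j}$ below $r\res\alpha_j$. Every such $s\wedge r$ belongs to $K$. So $x_j(a)\leq b(a)$ for all $a>\max\{j,l\}$, contrary to the choice of $\dot{x}_j$. This proves the claim.

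\begin{claim}\label{free2}
Let $(r,a)$ be $j$-free and let $H\subseteq\PP_{\alpha_j}$ be a generic filter containing $r\res\alpha_j$. For all $m,l\in\omega$ there is a $(j+1)$-free pair $(r',a')$ such that $r'\leq r$, $r'\res\alpha_j\in H$, $a'>l$ and $r'\Vdash\dot{x}_j(a)>m$.
\end{claim}

Let $s\in\PP_{\alpha_j}$ extend $r\res\alpha_j$. As $(r,a)$ is $j$-free, some extension of $s\wedge r$ forces $\dot{x}_j(a)>m$. Applying Claim \ref{free1} to this extension, we get a $(j+1)$-free pair $(r',a')$ with $a'>l$, and $r'\res\alpha_j\leq s$. So the conditions $r'\res\alpha_j$ obtained in this way are dense below $r\res\alpha_j$, and one of them is in $H$. This proves the claim.

\medskip

By Claim \ref{free1} there is a $0$-free pair $(r_0,a_0)$ with $r_0\leq p$. Let $N$ be a countable elementary submodel of a large $H(\theta)$ that contains the iteration, $p^*$, $r_0$, $\dot{\mathcal{X}}$, $\dot{g}$ and the sequence $\langle(\alpha_j,\dot{x}_j)\mid j\in\omega\rangle$. Put $\delta=N\cap\omega_1$. The row that we diagonalize will be row $\delta$.

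We recursively construct $q_j\in\PP_{\alpha_j}$ and $\PP_{\alpha_j}$-names $\dot{r}_{j+1}$, $\dot{a}_{j+1}$ and $\dot{k}_j$ with the following properties, where $\dot{r}_0$ and $\dot{a}_0$ are the canonical names for $r_0$ and $a_0$:
\begin{enumerate}
\item[(a)] $q_j$ is $(N,\PP_{\alpha_j})$-generic and $q_{j+1}\res\alpha_j=q_j$.
\item[(b)] $q_j$ forces that $(\dot{r}_j,\dot{a}_j)$ is a $j$-free pair in $N$ and that $\dot{r}_j\res\alpha_j\in\dot{G}_{\alpha_j}$.
\item[(c)] $q_j$ forces that $\dot{r}_{j+1}\leq\dot{r}_j$, that $\dot{a}_j\leq\dot{k}_j<\dot{a}_{j+1}$, and that $[\dot{k}_j,\dot{a}_{j+1}]\subseteq\dot{X}_{\delta,j}$.
\item[(d)] If $H\subseteq\PP_{\alpha_j}$ is generic and contains $q_j$, and $r_{j+1}$, $a_j$ and $m=g(k_j)$ are evaluated using $H$, then $r_{j+1}\Vdash\dot{x}_j(a_j)>m$ holds in $V$.
\end{enumerate}

Let $q_0$ be any $(N,\PP_{\alpha_0})$-generic extension of $r_0\res\alpha_0$. Assume that $q_j$, $\dot{r}_j$ and $\dot{a}_j$ are given. Let $H\subseteq\PP_{\alpha_j}$ be a generic filter containing $q_j$, and work in $V[H]$. Since $r_j\leq p^*$, we have $p^*\res\alpha_j\in H$, so $\mathcal{X}$ is thick in $V[H]$. By Claim \ref{free2}, there is a sequence $\langle(r^k,a^k)\mid k\in\omega\rangle$ of $(j+1)$-free pairs such that for every $k$,
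\[
r^k\leq r_j,\qquad r^k\res\alpha_j\in H,\qquad a^k>k,\qquad r^k\Vdash\dot{x}_j(a_j)>g(k).
\]
Here $g(k)$ is the integer computed in $V[H]$. All the parameters of this statement are in $N[H]$, so by elementarity we may take the sequence in $N[H]$.

Define $h(k)=a^k$. Both $h$ and $\mathcal{X}$ are in $N[H]$, so $N[H]$ contains an ordinal $\xi_0<\omega_1$ that witnesses the thickness of $\mathcal{X}$ for $h$. Since $q_j$ is $N$-generic, $\xi_0<\delta$. Therefore $X_{\delta,j}$ is $h$-thick, and we can choose $k_j\geq a_j$ with $[k_j,h(k_j)]\subseteq X_{\delta,j}$. Put $r_{j+1}=r^{k_j}$ and $a_{j+1}=a^{k_j}$. The condition $r_{j+1}$ is in $N[H]\cap V$, so it belongs to $N$, again by the genericity of $q_j$.

Back in $V$, let $\dot{r}_{j+1}$, $\dot{a}_{j+1}$ and $\dot{k}_j$ be names for these objects. Applying Lemma \ref{extension} to $q_j$ and $\dot{r}_{j+1}\res\alpha_{j+1}$, we obtain $q_{j+1}$. This finishes the construction.

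Let $q=\bigcup_{j\in\omega}q_j$, which is a condition in $\PP_\gamma$. We check that $q\Vdash\dot{r}_j\in\dot{G}$ for every $j$. Suppose that $t\leq q$ forces $\dot{r}_j=r$. For each $i\geq j$, items (b) and (c) imply that $t$ forces $r\res\alpha_i\in\dot{G}_{\alpha_i}$, so $t\res\alpha_i\leq r\res\alpha_i$. The ordinals $\alpha_i$ are cofinal in $\gamma$, hence $t\leq r$, as required. In particular, $q\leq r_0\leq p$.

Finally, work in an extension by a generic filter containing $q$. This filter contains every $r_j$, so $x_j(a_j)>g(k_j)$ by (d). If $a_j\leq n\leq k_j$, then $j\leq n$ and
\[
f(n)\geq x_j(n)\geq x_j(a_j)>g(k_j)\geq g(n).
\]
It follows that $D(f,g)\cap[a_j,a_{j+1}]\subseteq[k_j,a_{j+1}]\subseteq X_{\delta,j}$ for every $j$. Since the row is decreasing, $D(f,g)\setminus a_i\subseteq X_{\delta,i}$ for every $i$.
\end{proof}

\section{Ultrapowers of small cofinality}

Throughout this section we work in a countable support model $V[G]$ of $\mathfrak{d}=\omega_2$. The iteration will be used only through the next result.

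\begin{proposition}\label{row}
If $\cf(\U)=\omega_1$ and $\mathcal{X}$ is a thick matrix, then some element of $\U$ diagonalizes a row of $\mathcal{X}$.
\end{proposition}

\begin{proof}
Choose $\beta<\omega_2$ such that $V[G_\beta]$ contains $\mathcal{X}$ and a family of functions that is cofinal in $\omega^\omega/\U$. Each intermediate model has only $\omega_1$ reals, so its functions are not dominating in $V[G]$. We can therefore find $\beta=\alpha_0<\alpha_1<\dots$ below $\omega_2$ such that $V[G_{\alpha_{j+1}}]$ contains a function not dominated by any element of $V[G_{\alpha_j}]$.

Let $\gamma=\sup_j\alpha_j<\omega_2$. By properness, $\gamma$ has countable cofinality in $V$. The matrix is thick in all the intermediate models that contain it, so Theorem \ref{limit} applies to $G_\gamma$. Let $f$ be the function it provides. There is $g\in V[G_\beta]$ with $f\leq_\U g$. The set $D(f,g)$ is in $\U$ and diagonalizes a row of $\mathcal{X}$.
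\end{proof}

We use the following variant of the test families of \cite{BanakhBlass}. A sequence $\langle\varphi_\xi\mid\xi<\omega_1\rangle$ of finite-to-one functions is a \emph{test sequence for} $\U$ if for every $h\in\omega^\omega$ we have $Z(\varphi_\xi,h)\in\U$ for all sufficiently large $\xi$.

Every $\U$ with $\cf(\U)=\omega_1$ has a test sequence. Indeed, let $\langle g_\xi\mid\xi<\omega_1\rangle$ be increasing and cofinal in $\omega^\omega/\U$. By Lemma \ref{collapse}, choose $\varphi_\xi$ with $Z(\varphi_\xi,g_\xi)\in\U$. It remains to note that $Z(\varphi_\xi,g_\xi)\cap D(h,g_\xi)\subseteq Z(\varphi_\xi,h)$.

We will apply Proposition \ref{row} twice. The first time, the matrix consists of elements of $\U$.

\begin{proposition}\label{step1}
If $\cf(\U)=\omega_1$, then some finite-to-one image of $\U$ is a $P$-point.
\end{proposition}

\begin{proof}
Let $\langle\varphi_\xi\mid\xi<\omega_1\rangle$ be a test sequence for $\U$, and assume that no $\varphi_\xi(\U)$ is a $P$-point. For every $\xi$, choose a decreasing sequence $\langle C_{\xi,i}\mid i\in\omega\rangle$ in $\varphi_\xi(\U)$ with no pseudointersection in $\varphi_\xi(\U)$. Put $X_{\xi,i}=\varphi_\xi^{-1}[C_{\xi,i}]$.

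This matrix is thick. Given $h$, let $\xi$ be so large that $Z(\varphi_\xi,h)\in\U$. For every $i$, the set $Z(\varphi_\xi,h)\cap X_{\xi,i}$ is in $\U$, so it is infinite. Each of its elements $k$ satisfies $[k,h(k)]\subseteq X_{\xi,i}$.

By Proposition \ref{row}, there are $D\in\U$ and $\xi$ such that $D\subseteq^*X_{\xi,i}$ for all $i$. Then $\varphi_\xi[D]$ belongs to $\varphi_\xi(\U)$ and is a pseudointersection of the sets $C_{\xi,i}$. This is a contradiction.
\end{proof}

The second time, the matrix consists of complements of elements of $\U$.

\begin{proposition}\label{step2}
If $\U$ is a $P$-point and $\cf(\U)=\omega_1$, then some finite-to-one image of $\U$ is a $P_{\omega_2}$-point.
\end{proposition}

\begin{proof}
Let $\langle\varphi_\xi\mid\xi<\omega_1\rangle$ be a test sequence for $\U$, and assume that no $\varphi_\xi(\U)$ is a $P_{\omega_2}$-point. For every $\xi$, choose $\mathcal{C}_\xi\subseteq\varphi_\xi(\U)$ of size at most $\omega_1$ with no pseudointersection in $\varphi_\xi(\U)$. Let $\{S_\eta\mid\eta<\omega_1\}$ list all the sets $\varphi_\xi^{-1}[C]$ with $\xi<\omega_1$ and $C\in\mathcal{C}_\xi$. Since $\U$ is a $P$-point, for every $\zeta<\omega_1$ there is $T_\zeta\in\U$ such that $T_\zeta\subseteq^*S_\eta$ for all $\eta\leq\zeta$. Put $X_{\zeta,i}=\omega\setminus T_\zeta$.

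We show that this matrix is thick. Given $h$, fix $\xi$ such that $Z=Z(\varphi_\xi,h)$ is in $\U$. Then $\varphi_\xi[Z]\in\varphi_\xi(\U)$, so there is $C\in\mathcal{C}_\xi$ for which $\varphi_\xi[Z]\setminus C$ is infinite. Let $\eta$ be such that $S_\eta=\varphi_\xi^{-1}[C]$. There are infinitely many $k\in Z$ with $\varphi_\xi(k)\notin C$, and for each of them $[k,h(k)]$ is disjoint from $S_\eta$. Hence $\omega\setminus S_\eta$ is $h$-thick, and so is $\omega\setminus T_\zeta$ for every $\zeta\geq\eta$.

By Proposition \ref{row}, some element of $\U$ is almost disjoint from some $T_\zeta$. This is impossible, because $T_\zeta\in\U$.
\end{proof}

We can now put the pieces together.

\medskip

\begin{proof}[Proof of Theorem \ref{cofinality}]
Assume that $\cf(\U)=\omega_1$, so $\mathfrak{b}=\omega_1$. By Proposition \ref{step1}, $\U$ has a finite-to-one image $\W$ that is a $P$-point, and $\cf(\W)=\omega_1$ by Lemma \ref{collapse}. By Proposition \ref{step2}, some finite-to-one image of $\W$ is a $P_{\omega_2}$-point, and it is also a finite-to-one image of $\U$. The converse follows from Lemmas \ref{collapse} and \ref{nyikos}.
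\end{proof}

Since a $P_{\omega_2}$-point makes $\mathfrak{s}$ large, we get the following:

\begin{corollary}
In a countable support model of $\mathfrak{s}=\omega_1$, every ultrapower of $\omega$ has cofinality $\mathfrak{d}$.
\end{corollary}

\section{The number of near-coherence classes}

We are ready to count the classes.

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
As $\mathfrak{c}\leq\omega_2$, we have $\mathfrak{u}=\omega_1$ and $\mathfrak{d}=\omega_2$. Fix an ultrafilter $\E$ with a base of size $\omega_1$. By item 1 of Lemma \ref{separation}, every ultrafilter $\U$ that is not nearly coherent with $\E$ satisfies $\cf(\U)=\omega_1$.

If there is such a $\U$, then Theorem \ref{cofinality} yields a $P_{\omega_2}$-point. So if there are no $P_{\omega_2}$-points, every ultrafilter is nearly coherent with $\E$.

Now assume that $\W$ is a $P_{\omega_2}$-point. The finite-to-one images of $\W$ are $P_{\omega_2}$-points, while those of $\E$ have bases of size $\omega_1$. Hence $\W$ and $\E$ are not nearly coherent. Any $\U$ that is not nearly coherent with $\E$ has $\cf(\U)=\omega_1$, so it is nearly coherent with $\W$ by item 2 of Lemma \ref{separation}. There are thus exactly two classes.
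\end{proof}

Together with Theorem \ref{BB}, this gives the complete picture:

\begin{corollary}
In a countable support model the following holds:
\begin{enumerate}
\item The number of near-coherence classes is $1$, $2$ or $2^{\mathfrak{c}}$.
\item It is finite if and only if $\mathfrak{u}<\mathfrak{d}$.
\item \textsf{NCF} holds if and only if $\mathfrak{u}<\mathfrak{d}$ and there are no $P_{\omega_2}$-points. In particular, $\mathfrak{u}<\mathfrak{d}$ and $\mathfrak{s}=\omega_1$ together imply \textsf{NCF}.
\end{enumerate}
\end{corollary}

All three values occur in countable support models. There is one class in the Miller model \cite{NCF3}, there are two in the model of \cite{BrMil}, and there are $2^{\mathfrak{c}}$ in the Sacks model.

\section{Rapid ultrafilters}\label{rapid}

Recall that $\U$ is \emph{rapid} if for every $h\in\omega^\omega$ there is $T\in\U$ with $h\leq e_T$. Every $Q$-point is rapid, and hence so is every Ramsey ultrafilter. Finite-to-one images of rapid ultrafilters are rapid. To see this, note that if $e_T(n)$ is larger than every element of $\varphi^{-1}[[0,h(n)]]$, then $e_{\varphi[T]}(n)>h(n)$.

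\begin{corollary}\label{norapid}
There are no rapid ultrafilters in a countable support model of $\mathfrak{u}<\mathfrak{d}$.
\end{corollary}

\begin{proof}
Let $\E$ have a base of size $\omega_1$ and assume that $\U$ is rapid. If $\U$ is nearly coherent with $\E$, then it has a rapid image with a base of size $\omega_1$. The enumerations of the sets in this base form a dominating family, contradicting $\mathfrak{d}=\omega_2$.

Otherwise $\cf(\U)=\omega_1$. By Theorem \ref{cofinality}, $\mathfrak{b}=\omega_1$ and there is a rapid $P_{\omega_2}$-point $\W$. Given $\omega_1$ functions $g_\xi$, choose $T_\xi\in\W$ with $g_\xi\leq e_{T_\xi}$, and let $X\in\W$ be a pseudointersection of these sets. The function $n\longmapsto e_X(2n)$ dominates every $g_\xi$. This contradicts $\mathfrak{b}=\omega_1$.
\end{proof}

The models of \cite{MilThree} are countable support models that are meant to satisfy $\mathfrak{u}<\mathfrak{d}$ and to contain Ramsey ultrafilters (see also Section 3 of \cite{HHO}). Corollary \ref{norapid} rules this out. The consistency of exactly two classes is not affected, as it follows from \cite{BrMil}.

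We can be more specific about the obstruction. The strategy of \cite{MilLocal} is to fix a $P$-point $\E$ and some Ramsey ultrafilters in a ground model of \textsf{CH}, and then to iterate forcings that add unbounded reals and preserve $\E$. At every stage, the Ramsey ultrafilters are to be extended to ultrafilters that are not nearly coherent with $\E$. No choice of the iterands allows this to be done at the first limit stage:

\begin{proposition}
Assume that $V$ satisfies \textsf{CH}, and let $\mathcal{R},\E\in V$ be ultrafilters with $\mathcal{R}$ rapid. Let $G$ be generic for a countable support iteration of length $\omega$ of proper forcings, each of which adds an unbounded real. Assume that $\E$ generates an ultrafilter $\overline{\E}$ in $V[G]$. Then, in $V[G]$, every ultrafilter extending $\mathcal{R}$ is nearly coherent with $\overline{\E}$.
\end{proposition}

\begin{proof}
A dominating real over $V$ gives a set that splits every infinite subset of $\omega$ in $V$. Since $\E$ generates an ultrafilter, $\omega^\omega\cap V$ is unbounded in $V[G]$. In $V$, fix a $\leq^*$-increasing dominating sequence $\langle g_\xi\mid\xi<\omega_1\rangle$ and sets $T_\xi\in\mathcal{R}$ with $g_\xi\leq e_{T_\xi}$. Put $X_{\xi,i}=\omega\setminus T_\xi$.

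We check that this matrix is thick in $V[G]$. It suffices to consider strictly increasing $h$. Let $h'(m)=h(m+1)$, and let $h^*(n)$ be the result of applying $h'$ to $n$ a total of $n$ times. If $\omega\setminus T$ is not $h$-thick, then $e_T(n+1)\leq h'(e_T(n))$ for almost all $n$, and so $e_T\leq^*h^*$. For all large $\xi$ we have $g_\xi\not\leq^*h^*$, hence $\omega\setminus T_\xi$ is $h$-thick.

Apply Theorem \ref{limit} with $\beta=0$ and $\gamma=\omega$. We get $f\in V[G]$ such that, for every $g\in\omega^\omega\cap V$, the set $D(f,g)$ is almost disjoint from an element of $\mathcal{R}$. Suppose that $\U\supseteq\mathcal{R}$ is not nearly coherent with $\overline{\E}$. By Lemma \ref{separation}, there is $A\in\E$ such that $D(f,\nx_A)\in\U$. Since $\nx_A\in V$, this is a contradiction.
\end{proof}

\section{Open Problems}

We finish with two questions that our methods do not answer. In a countable support model with finitely many near-coherence classes, each class contains a $P$-point. This follows from Proposition \ref{step1} and the well-known fact that an ultrafilter with a base of size less than $\mathfrak{d}$ is a $P$-point.

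\begin{problem}
Does \textsf{ZFC} prove that if there are only finitely many near-coherence classes, then each of them contains a $P$-point?
\end{problem}

The \emph{filter dichotomy} says that every non-meager filter has a finite-to-one image that is an ultrafilter. Mildenberger and Shelah \cite{MilShelah} proved that it is strictly stronger than \textsf{NCF}. It is natural to look for an analogue of Theorem \ref{main}:

\begin{problem}
Suppose that $\mathfrak{u}<\mathfrak{d}$ holds and the filter dichotomy fails in a countable support model. Is there a non-meager filter that contains a pseudointersection of each of its subfamilies of size $\omega_1$?
\end{problem}

\end{document}
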